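\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\LD}{\mathcal D}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}

\title{From the winding of spanning tree branches to Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

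\begin{document}
\maketitle

\begin{abstract}
Condition a uniform spanning tree in an annular domain to have $n$ disjoint crossing branches. Berestycki, Lis, Liu and Peltola computed the asymptotics of their total winding. They also proved that, as the mesh and then the hole shrink, the branches converge to $n$-sided radial $\SLE_2$ started from the Circular Orthogonal Ensemble. We give a shorter proof of both results, in which the first implies the second.

In any fixed annulus, the limiting total winding turns out to be a discrete Gaussian which does not depend on $n$. Its conditional characteristic function is a martingale, and this one martingale identifies the curves. The argument needs no convergence of loop soups, no induction on $n$ and no distinction between odd and even $n$.
\end{abstract}

\section{Introduction and main results}

What does a \textbf{uniform spanning tree} (UST) look like around a point from which $n$ disjoint branches are forced to reach the boundary? Cardy~\cite{Car} predicted that curves of this kind are driven by Dyson's Brownian motion on the circle. Berestycki, Lis, Liu and Peltola~\cite{BLLP} proved this, and also obtained a formula for the total winding of the branches. This article rests on the observation that the winding formula, applied in slit domains, already determines the scaling limit.

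\subsection{The setting}\label{sec:setup}

Let $D$ be a Jordan domain, and let $K\subset D$ be a closed Jordan domain with analytic boundary and with $0$ in its interior. Let $\Phi$ map $\Omega=D\setminus K$ conformally onto $\{r<|z|<1\}$, sending $\partial D$ to the unit circle, and put $L=\log(1/r)$. Fix $n\ge1$ distinct points $x_1,\dots,x_n\in\partial K$ in counterclockwise order.

\medskip\noindent\textbf{Discretisation.}
Let $D^\delta$ be a \textbf{grid domain}, that is, a bounded simply connected domain whose boundary consists of edges of $\delta\Z^2$. Let $K^\delta\subset D^\delta$ be a compact connected union of dual edges and dual faces, with connected complement. We assume that $\partial D^\delta\to\partial D$ and $\partial K^\delta\to\partial K$ uniformly up to reparametrisation. Define $\Phi^\delta$ and $r^\delta$ as above for $\Omega^\delta=D^\delta\setminus K^\delta$.

Our graph consists of the lattice vertices and edges lying in $\Omega^\delta$, called \textbf{interior}, together with the \textbf{exits}, which are the edges from an interior vertex to $\partial D^\delta$. Random walk on this graph is stopped after using an exit. We consider its UST with $\partial D^\delta$ wired. Let $x_j^\delta\to x_j$ be vertices of the face containing $K^\delta$, and let $\gamma_j^\delta$ be the branch from $x_j^\delta$ to $\partial D^\delta$. Write $E^\delta_x$ for the event that these $n$ branches have pairwise no interior vertex in common.

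\subsection{The law of the total winding}

For a path $P$, let $\wind(P)$ be the increment of $\arg\Phi^\delta$ along $P$. The \textbf{total winding} is $W=\sum_j\wind(\gamma^\delta_j)$. Take distinct points $v_1,\dots,v_n\in\partial D$ and vertices $v_j^\delta\to v_j$ of $\partial D^\delta$ which the walk from $x_1^\delta$ can reach. Let $E^\delta_{x,v}$ be the event that the set of endpoints of the branches is $\{v_1^\delta,\dots,v_n^\delta\}$. Put $c=\sum_j(\arg\Phi(v_j)-\arg\Phi(x_j))$ and
\begin{equation}\label{eq:G}
G(\beta,c)=\sum_{k\in\Z}r^{(\beta-k)^2}\ee^{\ii kc}=\sqrt{\pi/L}\sum_{w\in c+2\pi\Z}\ee^{-w^2/4L}\,\ee^{\ii\beta w}.
\end{equation}
The two sums agree by Poisson summation.

\begin{theorem}\label{thm:wind}
For all $n\ge1$, $r\in(0,1)$ and $\beta\in\R$,
\[
\lim_{\delta\to0}\E\big[\ee^{\ii\beta W}\mid E^\delta_{x,v}\big]=\frac{G(\beta,c)}{G(0,c)} .
\]
Thus $W$ converges in law to the discrete Gaussian on $c+2\pi\Z$ with weights $\ee^{-w^2/4L}$.
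\end{theorem}

To compare this with~\cite{BLLP}, let $\mathsf k$ be the total signed number of crossings of a cut joining the two boundary components away from the marked points. Compute $c$ with the branch of $\arg\Phi$ that jumps across the cut. Let $\mu$ be the Brownian loop measure in $\Omega$, reflected on $\partial K$, killed on $\partial D$ and restricted to noncontractible loops. Let $\varphi\in2\pi\Z$ denote the winding of a loop. By periodicity it is enough to consider $\beta\in(-\frac12,\frac12]$.

\begin{corollary}\label{cor:wind}
As $r\to0$, uniformly in the marked points,
\[
\lim_{\delta\to0}\E\big[\ee^{2\pi\ii\beta\mathsf k}\mid E^\delta_{x,v}\big]=
\begin{cases}(\ee^{-\ii\beta c}+o(1))\,r^{\beta^2},&|\beta|<\frac12,\\ (2\cos(c/2)+o(1))\,r^{1/4},&\beta=\frac12.\end{cases}
\]
Moreover, $\exp\mu[1-\ee^{\ii a\varphi}]=G(a+\frac12,0)/G(\frac12,0)$ for all real $a$. Hence $r^{\beta^2}$ is asymptotic to $2r^{|\beta|}\exp\mu[1-\ee^{\ii\beta\varphi}]$ if $0<|\beta|\le\frac12$, and to $\exp\mu[\ee^{\ii\varphi/2}(1-\ee^{\ii\beta\varphi})]$ if $|\beta|<\frac12$.
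\end{corollary}

\begin{remark}
The last two expressions are those used in \cite[Theorem~1.1]{BLLP} for odd and even $n$ respectively; the constant $c$ there has the opposite sign. The prefactors printed there need correcting. For odd $n$ and $\beta\notin\Z$, a factor $2$ is missing. For even $n$, the printed phase does not reduce to $1$ at $\beta=0$, and $\beta=\frac12$ is not treated separately.
\end{remark}

\subsection{Convergence to Dyson Brownian motion}

Put $V(z_1,\dots,z_n)=\prod_{i<j}|z_i-z_j|$. Let $\mathcal X_n$ be the set of counterclockwise ordered $n$-tuples on the unit circle, and let $\mathcal Z_n$ be the integral of $V$ over $\mathcal X_n$. The density $V/\mathcal Z_n$ is that of the \textbf{Circular Orthogonal Ensemble} (COE). Sample $\ee^{\ii\Theta(0)}$ from it, and let $\Theta$ be the \textbf{Dyson Brownian motion}
\begin{equation}\label{eq:dyson}
\ud\Theta_i=\sqrt2\,\ud B_i+2\sum_{l\ne i}\cot\Big(\frac{\Theta_i-\Theta_l}2\Big)\ud t,\qquad 1\le i\le n,
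\end{equation}
where the $B_i$ are independent standard Brownian motions. The curves $\eta=(\eta_1,\dots,\eta_n)$ generated in the unit disc $\D$ by
\begin{equation}\label{eq:loewner}
\partial_tg_t=g_t\sum_{j=1}^n\frac{\ee^{\ii\Theta_j(t)}+g_t}{\ee^{\ii\Theta_j(t)}-g_t}
\end{equation}
form the \textbf{$n$-sided radial $\SLE_2$}~\cite{HL}. Disjoint curves have the \textbf{common parametrisation} if their uniformising maps satisfy \eqref{eq:loewner} for some continuous $\Theta$. In particular, $g_t'(0)=\ee^{nt}$.

Now fix $D$ and take a family of holes $K=K_r$, with arbitrary marked points, whose diameters tend to zero as $r\to0$. Let $\phi^\delta\colon D^\delta\to\D$ be conformal, with $\phi^\delta(0)=0$ and positive derivative at $0$. Let $\eta^\delta$ be the image under $\phi^\delta$ of the reversed branches, in the common parametrisation. It may be defined arbitrarily on the event, of vanishing probability, that two of them start at the same point. The main theorem is the following.

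\begin{theorem}[{\cite[Theorem~1.2]{BLLP}}]\label{thm:main}
Conditionally on $E^\delta_x$, the curves $\eta^\delta$ converge in law to $\eta$, uniformly on compact time intervals, as $\delta\to0$ and then $r\to0$. That is, for every $t>0$ and every bounded continuous function $F$ on $C([0,t],\overline\D{}^n)$,
\[
\lim_{r\to0}\limsup_{\delta\to0}\big|\E[F(\eta^\delta)\mid E^\delta_x]-\E[F(\eta)]\big|=0 .
\]
\end{theorem}

The iterated limit has the same meaning as in the proof in~\cite{BLLP}, which works with subsequential limits at fixed $r$. By Rad\'o's theorem, $(\phi^\delta)^{-1}$ converges uniformly on $\overline\D$, so the statement can equally be read in $D$. On the way we show that $\PP[E_x^\delta]$ has exponent $(n^2-1)/4$ for every $n$; see~\eqref{eq:PE}. For odd $n$ this is \cite[Theorem~1.3]{BLLP}. We do not revisit the purely continuum results of that paper, such as the coupling with the Gaussian free field.

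\subsection{The argument and its sources}

Reveal the branches starting from the outer boundary. Let $T$ be the capacity of what has been revealed, and $S$ the sum of the increments of the driving functions. The remaining annulus has inner radius about $r\ee^T$, and the winding already used is about $-S$. By Theorem~\ref{thm:wind}, the conditional expectation of $\ee^{-\ii\beta W}$ is therefore about $\ee^{\ii\beta S}(r\ee^T)^{\beta^2}$. So $\ee^{\ii\beta S+\beta^2T}$ is a martingale, and $S$ is a Brownian motion of variance $2T$. When only one curve grows, the other driving functions follow the Loewner flow, and so $S$ determines them all. Growing the curves in turn gives~\eqref{eq:dyson}.

This replaces four parts of~\cite{BLLP}: the convergence of the reflected loop measure, the identity for loops of odd winding, the induction on $n$ through Radon--Nikodym derivatives, and the comparison with the martingales of~\cite{HL}. No result of~\cite{BLLP} is assumed. As in that paper, we use the convergence of a single unconditioned loop-erased walk~\cite{LSW}, but here it serves only for tightness and simplicity of the limit curves.

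Several ingredients are borrowed. Lemma~\ref{lem:fomin} is a form of Fomin's identity~\cite{Fom}, whose use on the annulus is due to Arista and O'Connell~\cite{AO} and to~\cite{BLLP}. The twisted Laplacian was studied by Kenyon~\cite{Ken11}, who had earlier found the hitting law for $n=2,3$~\cite{Ken00}. The rerooting in Lemma~\ref{lem:loops} is a cycle lemma, used in a similar way by Budd~\cite{Bud}. The first step of Lemma~\ref{lem:compact} follows an argument of Chelkak and Smirnov~\cite{CS}. The comparison with a walk that misses the hole is taken from~\cite{BLLP}. The link between winding and driving function goes back to Schramm~\cite{Sch}, and the method of martingale observables to~\cite{LSW}; see~\cite{Kar,DLW} for other families of branches. Growing slits alternately is a known device~\cite{RoS}. Finally, discrete Gaussians are familiar from dimer heights~\cite{DG}, and the winding of one loop-erased walk between two absorbing boundaries was computed in~\cite{HLD}.

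\section{The winding law: proof of Theorem~\ref{thm:wind}}

Section~\ref{sec:exact} expresses the winding through hitting probabilities of random walk. Section~\ref{sec:harm} finds their limits, and Section~\ref{sec:eval} evaluates the resulting determinant. We often drop the superscript $\delta$. On the universal cover of $\Omega^\delta$ we use the coordinates $\theta=\arg\Phi$ and $y=\log(|\Phi|/r)\in[0,L]$. The deck transformation $\theta\mapsto\theta+2\pi$ is denoted by $\tau$.

\subsection{Two exact formulas}\label{sec:exact}

For $a\in\R$, let $\Delta_a$ be the matrix indexed by interior vertices, with diagonal entries $\deg z$ and with entry $-\ee^{\ii a\wind(zz')}$ for each oriented interior edge $zz'$. Put
\[
\LD(a)=\frac{\det\Delta_a}{\det\Delta_0},\qquad
h_a(z,e)=\E_z\big[\ee^{\ii a\wind(R)};\ R\text{ ends with the exit }e\big],
\]
where $R$ is the random walk. If $e^\circ$ is the interior endpoint of $e$, then $h_a(z,e)=\Delta_a^{-1}(z,e^\circ)\ee^{\ii a\wind(e)}$.

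Let $e_1,\dots,e_n$ be distinct exits in counterclockwise order, and let $E_{x,e}$ be the event that the branches use exactly these exits. Choose lifts of the $x_j$ in their order along the lower boundary of the cover, with $x_{j+n}=\tau x_j$. Do the same for the $e_j$. Let $\theta(e_j)$ be the coordinate of the outer endpoint of $e_j$, and put $c=\sum_{j=1}^n(\theta(e_j)-\theta(x_j))$.

\begin{lemma}\label{lem:fomin}
For $\beta\in\R$ and $a=\beta+\frac{n-1}2$,
\[
\E[\ee^{\ii\beta W};E_{x,e}]=\ee^{-\ii(n-1)c/2}\,\LD(a)\det\big(h_a(x_i,e_j)\big)_{i,j}.
\]
\end{lemma}

\begin{proof}
Add a variable $t_j$ to the entry $(e_j^\circ,x_j)$ of $\Delta_a$, for each $j$. The coefficient of $t_1\cdots t_n$ in the determinant is $\det\Delta_a\det(\Delta_a^{-1}(x_i,e_j^\circ))$. We also compute it by expanding over permutations. The cycles that use the new entries break into disjoint paths from $x_i$ to $e^\circ_{\sigma(i)}$, for some permutation $\sigma$, and contribute $\sgn\sigma$ times the phases of the edges of these paths. The other cycles sum to the principal minor of $\Delta_a$ on the remaining vertices.

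The paths cross the annulus, so each of these other cycles has winding zero. The minor therefore equals that of $\Delta_0$. By the matrix-tree theorem, it counts the spanning trees containing the paths and their exits. Hence
\[
\LD(a)\det(h_a(x_i,e_j))=\E[\sgn(\sigma)\,\ee^{\ii aW};E_{x,e}].
\]
By planarity, the lifted branches join $x_j$ to $e_{j+k}$ for a single integer $k$. Thus $W=c+2\pi k$, and $\sgn\sigma=(-1)^{(n-1)k}=\ee^{-\ii(n-1)(W-c)/2}$.
\end{proof}

Give a rooted loop $\ell$ of interior edges the weight $p(\ell)/|\ell|$, where $p(\ell)$ is its random walk probability and $|\ell|$ is its length. Let $\Lambda_m$ be the total weight of loops of winding $-2\pi m$. By reversal, $\Lambda_m=\Lambda_{-m}$. The expansion $\log\det(I-P)=-\sum_k\operatorname{tr}(P^k)/k$ gives
\begin{equation}\label{eq:Dloops}
\LD(a)=\exp\Big(\sum_{m\ge1}2\Lambda_m(1-\cos2\pi am)\Big).
\end{equation}
Let $A$ be the set of lifted vertices with $\theta\le0$, and let $\partial A$ consist of those with a neighbour outside $A$. For $b\in\partial A$, let $k_b(z)$ be the probability that the lifted walk from $z$ reaches $A$, and does so first at $b$.

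\begin{lemma}\label{lem:loops}
If every edge has $|\wind|<\pi$, then $m\Lambda_m=\sum_{b\in\partial A}k_b(\tau^mb)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Lift a loop $\ell$ of winding $-2\pi m$ to a bi-infinite path with $X_{t+|\ell|}=\tau^{-m}X_t$. Call $t$ a record if it is the time of the first visit to one of the sets $\tau^jA$, $j\in\Z$. There are exactly $m$ records in each period. Weights are invariant under rerooting, so $m\Lambda_m$ is the sum of $p(\ell)$ over the loops for which $0$ is a record. These loops correspond bijectively to the paths that run from $\tau^mb$ to $b$, for some $b\in\partial A$, and meet $A$ only at their last step.
\end{proof}

\subsection{Limits of discrete harmonic functions}\label{sec:harm}

With slit domains in mind, we relax the assumption on $D^\delta$. Keep $K^\delta$ and $x^\delta$ as before, and let $D^\delta$ be any uniformly bounded grid domains containing a fixed neighbourhood of $K$. Call the sequence \textbf{admissible} if $r^\delta\to r\in(0,1)$ and $(\Phi^\delta)^{-1}$ converges locally uniformly to a conformal map $\Phi^{-1}$. By Carath\'eodory's kernel theorem, there is always an admissible subsequence. We rescale $y$ by $L/L^\delta$, so that all covers are identified with $\Sigma=\R\times[0,L]$. Two standard facts hold along admissible sequences.

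\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Connected subsets of $\Omega^\delta$ of small diameter have $\Phi^\delta$-images of uniformly small diameter. Moreover, $\Phi^\delta\to\Phi$ uniformly near $\partial K$.
\item\label{F2} Stop the walk when it exits or reaches the face containing $K^\delta$. If the images of its starting points converge, then its image converges in law, up to time change, to Brownian motion stopped on the boundary of the annulus.
\end{enumerate}

The first part of \ref{F1} is Wolff's length--area lemma \cite[Chapter~2]{Pom}. The second part follows because $\partial K^\delta\to\partial K$ as curves. In the interior, \ref{F2} is Donsker's theorem. For the boundary, consider a walk whose image starts very near a boundary circle. By the length--area inequality for $(\Phi^\delta)^{-1}$, it must meet a crosscut of small Euclidean length before its image can move far. From there, the discrete Beurling estimate~\cite{LL} stops it within a small Euclidean distance with high probability, and \ref{F1} applies. See also \cite[Section~5]{LSW}.

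We say that a harmonic function on a part of $\Sigma$ has \textbf{mixed boundary conditions} if it vanishes on $\{y=L\}$ and has zero normal derivative on $\{y=0\}$.

\begin{lemma}\label{lem:compact}
Let $O\subset\Sigma$ be connected and relatively open, and let vertices $o^\delta$ converge to an interior point of $O$. Let $u^\delta\ge0$ be functions on the lifted graphs. Suppose that, on each compact subset of $O$ and for small $\delta$, they are discrete harmonic and vanish at the outer endpoints of exits. Then $u^\delta\le Cu^\delta(o^\delta)$ on each compact subset of $O$, for small $\delta$. If $u^\delta(o^\delta)$ is bounded, then a subsequence converges locally uniformly on $O$ to a continuous harmonic function with mixed boundary conditions.
\end{lemma}

\begin{proof}
\emph{Upper bound.} In the interior this is Harnack's inequality. At a point of $O\cap\partial\Sigma$, take two small concentric half-squares $B\subset B'\subset O$ based on $\partial\Sigma$. Let $z\in B$ be a vertex with $u^\delta(z)>0$. By the maximum principle, there is a path from $z$ to the outside of $B'$ on which $u^\delta\ge u^\delta(z)$. The set $B'\setminus B$ is the union of three rectangles, and the path crosses one of them in the short direction.

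By \ref{F2}, with probability at least some $p>0$, the walk from $o^\delta$ crosses this rectangle in the long direction while staying in a fixed compact subset of $O$. For the two lateral rectangles this means running all the way to the boundary, which requires no reflection. On this event the walk meets the path. Optional stopping gives $u^\delta(o^\delta)\ge p\,u^\delta(z)$.

\emph{Equicontinuity.} In the interior, the usual gradient estimates give subsequential convergence of $u^\delta$ and its discrete derivatives, with a harmonic limit $u$. Near $\{y=L\}$, the upper bound and \ref{F2} make $u^\delta$ uniformly small.

Near $\{y=0\}$ we use Euclidean coordinates around a point $z_0\in\partial K$, as \ref{F1} allows. Let $\chi$ be a smooth cutoff equal to $1$ near $z_0$. Harmonicity gives $\sum\nabla u^\delta\,\nabla(\chi^2u^\delta)=0$, where sums run over edges. This rearranges to
\[
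\sum|\nabla(\chi u^\delta)|^2=\sum_{zz'}u^\delta(z)u^\delta(z')(\chi(z)-\chi(z'))^2\le C .
\]
So $u^\delta$ has bounded energy near $z_0$. We now apply the Courant--Lebesgue argument. Fix a small $\eps$. For small $\delta$ and almost every $\rho\in(\eps,\sqrt\eps)$, the circle $\partial B(z_0,\rho)$ contains a crosscut of $\Omega^\delta$ cutting off $B(z_0,\eps/2)$. The dual faces along this crosscut form a lattice path $P_\rho$ with $O(\rho/\delta)$ edges. A given edge belongs to $P_\rho$ for a set of radii of measure $O(\delta)$. By Cauchy--Schwarz,
\[
\int_\eps^{\sqrt\eps}\big(\operatorname{osc}_{P_\rho}u^\delta\big)^2\,\frac{\ud\rho}\rho\le C .
\]
Hence the oscillation is $O(|\log\eps|^{-1/2})$ on some $P_\rho$. By the maximum principle, the same bound holds in $B(z_0,\eps/2)$. The Arzel\`a--Ascoli theorem now gives locally uniform convergence on $O$.

\emph{Neumann condition.} For smooth $f$ supported near $z_0$ we have $\sum\nabla u^\delta\,\nabla f=0$. By the energy bound, edges within distance $\eps$ of $\partial K$ contribute $O(\sqrt\eps)$. Thus $\int\nabla u\cdot\nabla f=0$, which is the weak form of the Neumann condition.
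\end{proof}

Let $P(y,s)$ be the Poisson kernel of $\Sigma$ with mixed boundary conditions, from height $y$ to the point of $\{y=L\}$ at horizontal displacement $s$. Its Fourier transform in $s$ is $\cosh(ty)/\cosh(tL)$. Poisson summation gives
\begin{equation}\label{eq:pa}
p_a(y,s):=\sum_{m\in\Z}\ee^{\ii a(s+2\pi m)}P(y,s+2\pi m)=\frac1{2\pi}\sum_{k\in\Z}\frac{\cosh((a-k)y)}{\cosh((a-k)L)}\,\ee^{\ii ks}.
\end{equation}
Put $\lambda_l=(2l+1)\pi/2L$ for $l\ge0$. Exits that cannot be reached from $x_1^\delta$ are ignored from now on.

\begin{proposition}\label{prop:limits}
Along an admissible sequence, suppose that $\theta(e^\delta)\to\theta$, and that vertices $z^\delta,\hat z^\delta$ converge to $(\xi,y),(\hat\xi,\hat y)$ with $y,\hat y<L$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h_a(z^\delta,e^\delta)/h_0(\hat z^\delta,e^\delta)\to p_a(y,\theta-\xi)/p_0(\hat y,\theta-\hat\xi)$;
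\item the exit angle of the walk from $z^\delta$ converges in law, with limiting density $p_0(y,\cdot-\xi)$;
\item $\Lambda_m\to\frac1m\sum_{l\ge0}\ee^{-2\pi m\lambda_l}$ for $m\ge1$, and $\LD(a)\to G(a+\frac12,0)/G(\frac12,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:compact} on $\{\theta>0\}$ to the probability of reaching $A$. Any limit is at most $1$ and has mixed boundary conditions. By reflection and the strong maximum principle, it is less than $1$ on the closed segment $\{\theta=2\pi\}$. The same holds in the other direction. By the Markov property there is $\rho<1$ such that, for small $\delta$ and any starting point,
\begin{equation}\label{eq:tail}
\PP[\text{the lifted walk ever moves horizontally by more than }2\pi m]\le C\rho^m .
\end{equation}

(a) Let $u^\delta$ be the probability that the lifted walk ends with a fixed lift of $e^\delta$, normalised to equal $1$ at $o^\delta$. Apply Lemma~\ref{lem:compact} with $O=\Sigma\setminus\{(\theta,L)\}$. Together with \eqref{eq:tail}, it shows that $u^\delta$ decays exponentially in the horizontal direction, uniformly in $\delta$. Any limit is therefore a positive harmonic function that tends to zero at infinity and has mixed boundary conditions except at $(\theta,L)$. By reflection in $\{y=0\}$ and the Herglotz representation, it is a multiple of the Poisson kernel. Summing over the lifts of $z^\delta$ and $\hat z^\delta$ gives (a).

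(b) Let $f\ge0$ be continuous and $2\pi$-periodic. Apply Lemma~\ref{lem:compact} on $\{y<L\}$ to $z\mapsto\E_z[f(\text{exit angle})]$. By \ref{F2}, any limit has boundary values $f$, and this identifies it.

(c) Fix $m$. Apply Lemma~\ref{lem:compact} on $\{\theta>0\}$ to $k_b/k_b(o^\delta)$, for arbitrary sequences $b=b^\delta\in\partial A$. It shows that these functions are bounded and asymptotically equicontinuous near the segment $\{\theta=2\pi m\}$, uniformly in $b$. Note also that $\sum_bk_b(o^\delta)\le1$.

Take a continuous partition of unity $(f_i)$ on $[0,L]$. Choose $y_i\in\operatorname{supp}f_i$ and vertices $z_i^\delta\to(2\pi m,y_i)$. By Lemma~\ref{lem:loops},
\[
m\Lambda_m=\sum_iu_i^\delta(z_i^\delta)+\text{error},\qquad u_i^\delta=\sum_{b\in\partial A}f_i(y(b))\,k_b ,
\]
where $\limsup_\delta|\text{error}|$ tends to zero as the supports of the $f_i$ shrink. By Lemma~\ref{lem:compact} and \ref{F2}, $u_i^\delta$ converges to the bounded harmonic function on $\{\theta>0\}$ with mixed boundary conditions and with values $f_i$ on the open segment $\{\theta=0\}$. This function is
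\[
\int_0^L\Pi_\theta(y,y')f_i(y')\,\ud y',\qquad \Pi_\theta(y,y')=\frac2L\sum_{l\ge0}\ee^{-\lambda_l\theta}\cos(\lambda_ly)\cos(\lambda_ly').
\]
Refining the partition gives $m\Lambda_m\to\int_0^L\Pi_{2\pi m}(y,y)\,\ud y=\sum_l\ee^{-2\pi m\lambda_l}$.

The upper bound near $\{\theta=2\pi\}$ and \eqref{eq:tail} give $k_b(\tau^mb)\le C\rho^mk_b(o^\delta)$ for all $m$. So we may pass to the limit in \eqref{eq:Dloops}. With $q_0=\ee^{-\pi^2/L}$,
\[
\LD(a)\to\prod_{l\ge0}\frac{|1-q_0^{2l+1}\ee^{2\pi\ii a}|^2}{(1-q_0^{2l+1})^2}
=\frac{\sum_{m\in\Z}(-1)^mq_0^{m^2}\ee^{2\pi\ii am}}{\sum_{m\in\Z}(-1)^mq_0^{m^2}}=\frac{G(a+\frac12,0)}{G(\frac12,0)},
\]
by Jacobi's triple product \eqref{eq:jacobi} below and by \eqref{eq:G}.
\end{proof}

\subsection{Evaluating the determinant}\label{sec:eval}

For $0<q<1$, put $(q)=\prod_{k\ge1}(1-q^k)$ and $[z]=\prod_{k\ge0}(1-q^kz)(1-q^{k+1}/z)$. We use the classical identities of Jacobi, Kronecker and Frobenius (see \cite{GR} for the first two, and \cite{Fro,Kra} for the third):
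\begin{gather}
(q)[z]=\sum_{k\in\Z}(-1)^kq^{k(k-1)/2}z^k,\label{eq:jacobi}\\
\sum_{k\in\Z}\frac{z^k}{1-\alpha q^k}=(q)^2\frac{[\alpha z]}{[\alpha][z]}\qquad(q<|z|<1),\label{eq:kron}\\
\det\Big(\frac{[\alpha u_iw_j]}{[\alpha][u_iw_j]}\Big)_{i,j}=\frac{[\alpha\prod_iu_iw_i]}{[\alpha]}\;\frac{\prod_{i<j}u_jw_j[u_i/u_j][w_i/w_j]}{\prod_{i,j}[u_iw_j]}.\label{eq:frob}
\end{gather}
Throughout, $\nu=(n^2-1)/4$.

\begin{proposition}\label{prop:Z}
Along an admissible sequence, suppose that $\theta(x_j^\delta)\to\xi_j$ and $\theta(e_j^\delta)\to\theta_j$, and put $c=\sum_j(\theta_j-\xi_j)$. Then, for all $\beta\in\R$,
\[
\frac{\E[\ee^{\ii\beta W};E_{x,e}]}{\prod_jh_0(x_1,e_j)}\longrightarrow\mathcal A\,G(\beta,c).
\]
The number $\mathcal A$ does not depend on $\beta$, and it is positive if the points $\ee^{\ii\theta_j}$ are distinct. As $r\to0$, uniformly in $\xi$ and $\theta$,
\[
\mathcal A=2^{n-1}r^\nu\,V(\ee^{\ii\xi})\,V(\ee^{\ii\theta})\,(1+O(r)).
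\]
\end{proposition}

\begin{proof}
Let $a=\beta+\frac{n-1}2$. By Lemma~\ref{lem:fomin} and Proposition~\ref{prop:limits}, the limit equals
\[
\ee^{-\ii(n-1)c/2}\;\frac{G(a+\frac12,0)}{G(\frac12,0)}\;\frac{\det(p_a(0,\theta_j-\xi_i))}{\prod_jp_0(0,\theta_j-\xi_1)} .
\]
Take $q=r^2$ and $\alpha=-r^{-2a}$. Since $1/\cosh((a-k)L)=2r^{k-a}/(1-\alpha q^k)$, identity \eqref{eq:kron} gives
\[
p_a(0,s)=\frac{r^{-a}(q)^2}{\pi}\,\frac{[\alpha r\ee^{\ii s}]}{[\alpha][r\ee^{\ii s}]}.
\]
Apply \eqref{eq:frob} with $u_i=r\ee^{-\ii\xi_i}$ and $w_j=\ee^{\ii\theta_j}$. For $i<j$, the ordering of the angles gives
\[
u_jw_j[u_i/u_j][w_i/w_j]=r\,\ee^{\ii(\theta_i+\theta_j-\xi_i-\xi_j)/2}\,\big|[u_i/u_j][w_i/w_j]\big| .
\]
These phases multiply to $\ee^{\ii(n-1)c/2}$. By \eqref{eq:jacobi},
\[
(q)[\alpha r^n\ee^{\ii c}]=r^{-\beta^2}G(\beta,c),\qquad (q)[\alpha]=r^{-(a+1/2)^2}G(a+\tfrac12,0).
\]
The powers of $r$ add up to $-na+\binom n2-\beta^2+(a+\frac12)^2=n^2/4$. So the limit is $\mathcal A\,G(\beta,c)$, with
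\[
\mathcal A=\frac{(q)^{2n}\,r^{n^2/4}}{\pi^nG(\frac12,0)}\;\frac{\prod_{i<j}\big|[\ee^{\ii(\xi_j-\xi_i)}][\ee^{\ii(\theta_j-\theta_i)}]\big|}{\prod_{i,j}[r\ee^{\ii(\theta_j-\xi_i)}]\;\prod_jp_0(0,\theta_j-\xi_1)} .
\]
The denominator is positive. As $r\to0$, up to factors $1+O(r)$, the quantities $G(\frac12,0)$, $|[\ee^{\ii s}]|$, $[r\ee^{\ii s}]$ and $p_0(0,s)$ equal $2r^{1/4}$, $|1-\ee^{\ii s}|$, $1$ and $1/2\pi$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wind} and Corollary~\ref{cor:wind}]
By Rad\'o's theorem, the angles of the exits ending at $v_j^\delta$ converge to $\arg\Phi(v_j)$. Sum Proposition~\ref{prop:Z} over these exits, and divide by the case $\beta=0$. This proves the theorem.

For the corollary, note that $W-2\pi\mathsf k$ is a constant converging to $c$, and keep the largest terms of the first sum in \eqref{eq:G}. By conformal invariance, $\mu$ can be computed on the flat cylinder $\Sigma/2\pi\Z$. There the loops of winding $\pm2\pi m$ have, for each sign, mass
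\[
\int_0^\infty\frac{\ud t}t\;2\pi\,\frac{\ee^{-(2\pi m)^2/2t}}{\sqrt{2\pi t}}\sum_{l\ge0}\ee^{-\lambda_l^2t/2}=\frac1m\sum_{l\ge0}\ee^{-2\pi m\lambda_l}.
\]
This is the limit of $\Lambda_m$, so $\exp\mu[1-\ee^{\ii a\varphi}]$ is the limit of $\LD(a)$. The last assertion follows from \eqref{eq:G} again.
\end{proof}

\section{From winding to curves: proof of Theorem~\ref{thm:main}}

In Section~\ref{sec:slit} we apply Proposition~\ref{prop:Z} in slit domains, and obtain the law of the hitting points. Section~\ref{sec:tight} deduces tightness and the martingale. Section~\ref{sec:ident} identifies the limit.

Fix $\beta\in(0,\frac1{2n})$, and write $\PP^*$ for $\PP[\,\cdot\mid E_x^\delta]$. From now on, $\phi,\Phi,r$ stand for $\phi^\delta,\Phi^\delta,r^\delta$. The symbol $o(1)$ denotes a quantity whose $\limsup$ as $\delta\to0$, in absolute value, tends to zero as the hole shrinks.

\subsection{Slit domains and hitting points}\label{sec:slit}

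Fix $\eps>0$. By \textbf{slits} we mean a counterclockwise ordered tuple $\omega=(\omega_1,\dots,\omega_n)$ of simple lattice paths that avoid $\{|\phi|\le\eps\}$. Each starts with a reversed exit and continues through interior vertices up to its tip $t_j$, and no two share an interior vertex. All estimates below are uniform in $\omega$ for fixed $\eps$.

The set $D^\delta\setminus\omega$ is a grid domain, and we mark the objects associated with it by $\omega$. In particular, $N_\omega$ is its number of wired spanning trees, and $N$ is that number before slitting. Let $g_\omega\colon\D\setminus\phi(\omega)\to\D$ be conformal, with $g_\omega(0)=0$ and $g_\omega'(0)=\ee^{T}$. Then $0\le T\le\log(1/\eps)$. Write $g_\omega(\phi(t_j))=\ee^{\ii\Theta_j}$, where $\Theta_j$ is followed continuously as the slits grow from their bases. Let $S$ be the sum of the increments of the $\Theta_j$. Finally, put $V_x=V(\Phi(x_1)/r,\dots,\Phi(x_n)/r)$.

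\begin{lemma}\label{lem:conf}
For suitable rotations of $\Phi$ and $\Phi_\omega$, we have $\Phi=\phi+o(1)$ and $\Phi_\omega=g_\omega\circ\phi+o(1)$ on $\{|\phi|\ge\eps/40\}$. Moreover, $r_\omega=r\ee^T(1+o(1))$ and $V_{x,\omega}=V_x(1+o(1))$. If the reversed branches begin with $\omega$, and $W_\omega$ is the total winding of their remaining parts in the slit domain, then
\[
W=W_\omega-S+o(1),
\]
with an error that depends on the branches only through $\omega$.
\end{lemma}

\begin{proof}
Consider univalent maps into $\mathbb C\setminus\{0\}$, defined on annuli exhausting $\mathbb C\setminus\{0\}$, that preserve the oriented unit circle. By Montel's theorem they form a normal family, and every limit is a rotation. After Schwarz reflection, this applies to the three maps
\[
\Phi\circ\phi^{-1},\qquad \Phi_\omega\circ(g_\omega\circ\phi)^{-1},\qquad z\mapsto\Phi_\omega(\Phi^{-1}(rz))/r_\omega .
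\]
Since $|g_\omega(z)|\ge|z|$, the first two give the first assertion. The third gives $V_{x,\omega}=V_x(1+o(1))$, because derivatives converge too. It also shows that $f=\log(\Phi_\omega/\Phi)$ is within $o(1)$ of a constant on $\{r\le|\Phi|\le2r\}$.

Choose the branch of the single-valued function $f$ that equals $\log(g_\omega(\phi)/\phi)+o(1)$ on $\{|\phi|\ge\eps/40\}$, where $\log(g_\omega(z)/z)$ takes the value $T$ at $0$. The mean of $f$ over $\{|\Phi|=\rho\}$ does not depend on $\rho\in(r,\eps/2]$. At $\rho=\eps/2$ it is $T+o(1)$. Hence $f=T+o(1)$ near the hole. The real part of this relation gives the estimate for $r_\omega$, and the imaginary part gives $\operatorname{Im}f(x_j)=o(1)$. Splitting each branch at its tip, we find
\[
W=W_\omega-\sum_j\big(\wind(\omega_j)+\operatorname{Im}f(t_j)-\operatorname{Im}f(x_j)\big).
\]
The increment of $\Theta_j$ is the increment of $\arg\phi$ along $\omega_j$, plus the value of $\arg(g_\omega(\phi)/\phi)$ at $t_j$. So the sum equals $S+o(1)$.
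\end{proof}

We need Proposition~\ref{prop:Z} for the event that $\gamma_j$ uses the exit $e_j$ for each $j$. On $E_{x,e}$, its indicator is $\frac1n\sum_{l=0}^{n-1}\ee^{\ii l(W-c)/n}$. For $|\beta'|<\frac1{2n}$ we have, as $r\to0$ and uniformly in $c$,
\[
\frac1n\sum_{l=0}^{n-1}\ee^{-\ii lc/n}\,G(\beta'+\tfrac ln,c)=\frac{r^{\beta'^2}}n(1+o(1)).
\]
Consequently, for counterclockwise ordered exits of $D^\delta\setminus\omega$,
\begin{equation}\label{eq:labelled}
\E_\omega[\ee^{\ii\beta'W_\omega};\ \gamma_j\text{ uses }e_j\ \forall j]=\frac{2^{n-1}}n\,r_\omega^{\nu+\beta'^2}V_{x,\omega}\big(V(\Phi_\omega(e))+o(1)\big)\prod_jh_{0,\omega}(x_1,e_j).
\end{equation}
Here $\Phi_\omega(e)$ is the tuple of images of the outer endpoints. The estimate is uniform in $\omega$ and $e$: for a fixed hole, any sequence of choices with $\delta\to0$ has a subsequence to which Proposition~\ref{prop:Z} applies, and along it $V_{x,\omega}$ stays away from zero. It also holds without slits.

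Put $\kappa=2^{n-1}r^\nu V_x/n$. Sum \eqref{eq:labelled} over exits, with $\beta'=0$ and no slits. By Proposition~\ref{prop:limits}(b), and since $2\pi p_0(0,\cdot)=1+O(r)$,
\begin{equation}\label{eq:PE}
\PP[E_x^\delta]=\kappa\,\big((2\pi)^{-n}\mathcal Z_n+o(1)\big).
\end{equation}
Inserting a continuous test function in the same sum shows that, under $\PP^*$, \emph{the $\phi$-images of the endpoints converge in law to the COE}.

Next, let $\{\gamma\supset\omega\}$ be the event that the $j$th reversed branch begins with $\omega_j$ for each $j$. It is contained in $E_x^\delta$. The tree contains $\omega$ with probability $N_\omega/N$, and is then a UST of the slit domain. Let $H_\omega(z,t_j)$ be the probability that the walk from $z$ in the slit domain ends at $t_j$. Sum \eqref{eq:labelled} over the exits at the tips, with $\beta'=-\beta$, and use Lemma~\ref{lem:conf}. This gives the key estimate
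\begin{equation}\label{eq:key}
r^{-\beta^2}\,\E[\ee^{-\ii\beta W};\gamma\supset\omega]=\kappa\,\Big(\ee^{\ii\beta S+\beta^2T}\,\ee^{\nu T}V(\ee^{\ii\Theta})+o(1)\Big)\,\frac{N_\omega}N\prod_jH_\omega(x_1,t_j).
\end{equation}
The same estimate holds with $0$ in place of $\beta$.

\subsection{The martingale and tightness}\label{sec:tight}

An \textbf{exploration} reveals the edges of the reversed branches one at a time. It decides which branch to extend, and when to stop, from what it has already seen.

Let $w$ be a vertex nearest to $\phi^{-1}(\eps/20)$. Let $R_1,\dots,R_n$ be independent walks from $w$ in $\Omega^\delta$, and let $\Gamma_j$ be the reversed loop-erasure of $R_j$. Put
\[
Q(\omega)=\PP[\text{for each $j$, $\Gamma_j$ begins with $\omega_j$ and $R_j$ visits no interior vertex of $\omega_1,\dots,\omega_{j-1}$}].
\]

\begin{lemma}\label{lem:mart}
Consider an exploration whose outcomes $\omega$ are slits. There is $C=C(\eps,n)$ such that, if the hole and then $\delta$ are small enough, $\PP^*[\gamma\supset\omega]\le CQ(\omega)$ for every outcome. Moreover,
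\[
\E^*\Big|\,\E^*\big[r^{-\beta^2}\ee^{-\ii\beta W}\mid\omega\big]-\ee^{\ii\beta S+\beta^2T}\Big|=o(1).
\]
\end{lemma}

\begin{proof}
By the Schwarz lemma and Lemma~\ref{lem:conf}, $|\Phi_\omega(w)|\le\frac1{20}+o(1)$. By \eqref{eq:pa}, $|2\pi p_0-1|\le\frac49$ at all points with $|\Phi_\omega|\le\frac1{10}$. Proposition~\ref{prop:limits}(a) then gives $H_\omega(x_1,t_j)\le3H_\omega(w,t_j)$, uniformly as in \eqref{eq:labelled}. Put $\omega^j=\omega_1\cup\dots\cup\omega_j$. Removing slits can only increase the probability of ending at $t_j$, so
\[
\frac{N_\omega}N\prod_jH_\omega(x_1,t_j)\le3^n\prod_j\frac{N_{\omega^j}}{N_{\omega^{j-1}}}\,H_{\omega^j}(w,t_j)=3^nQ(\omega).
\]
Indeed, the $j$th factor is the probability that the reversed branch from $w$, in the UST of $\Omega^\delta\setminus\omega^{j-1}$, begins with $\omega_j$. By Wilson's algorithm~\cite{Wil}, that branch is the loop-erasure of the walk from $w$.

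The first claim now follows from \eqref{eq:PE} and from \eqref{eq:key} with $0$ in place of $\beta$. Subtracting $\ee^{\ii\beta S+\beta^2T}$ times that estimate from \eqref{eq:key} gives
\[
\big|\E^*[r^{-\beta^2}\ee^{-\ii\beta W}-\ee^{\ii\beta S+\beta^2T};\gamma\supset\omega]\big|\le o(1)\,Q(\omega).
\]
Distinct outcomes of an exploration are mutually exclusive also for the paths $\Gamma_j$. Hence $\sum_\omega Q(\omega)\le1$, and the second claim follows.
\end{proof}

To prove Theorem~\ref{thm:main}, it suffices to consider a sequence of shrinking holes, indexed by $k$, with meshes $\delta_k$ that are as small as we wish in terms of the holes. By a diagonal argument, we may thus assume that the $o(1)$ terms above tend to zero along the sequence, for every $\eps$. Let $\gamma^k=(\gamma_1^k,\dots,\gamma_n^k)$ be the $\phi$-images of the reversed branches under $\PP^*$, each parametrised by its \emph{own} capacity seen from $0$.

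The next proof uses \cite[Theorem~3.9]{LSW}: in grid domains whose inner radius about the starting point is large compared with the mesh, the conformal image in $\D$ of reversed loop-erased walk converges in law, uniformly up to reparametrisation, to radial $\SLE_2$ with uniform starting point. This limit is a simple curve that meets the circle only at its starting point~\cite{RS}.

\begin{lemma}\label{lem:tight}
The sequence $\gamma^k$ is tight for uniform convergence on compact time intervals. Any subsequential limit $\gamma$ consists almost surely of disjoint simple curves, each meeting the unit circle only at its starting point.
\end{lemma}

\begin{proof}
Fix $s_0$, and explore each branch until its own capacity first exceeds $s_0$. By Koebe's theorem, the outcomes are slits for $\eps=\ee^{-s_0}/5$. By Lemma~\ref{lem:mart}, their law is at most $C$ times the law of the correspondingly stopped paths $\Gamma_j$. The probability that some $R_j$ reaches the face containing the hole tends to zero. So, up to a vanishing error in total variation, the $\Gamma_j$ are independent reversed loop-erased walks in $D^\delta$.

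Their $\phi$-images converge to independent radial $\SLE_2$ curves aimed at $\eps/20$. As the limits are simple, the convergence also holds in the capacity parametrisation on $[0,s_0]$. This proves tightness. It also shows that the curves $\gamma_j$ are simple, start at distinct points and do not return to the circle.

It remains to exclude an intersection inside $\D$. Fix $i<j$ and $d>0$. Consider the event that $\omega_j$ comes within distance $\rho$ of a point of $\omega_i$ at which $|\phi|\le1-d$. By Lemma~\ref{lem:mart}, its probability is at most $C$ times the probability that $R_j$ comes within distance $\rho$ of such a point of the stopped path $\Gamma_i$, and yet avoids that path. By Beurling's estimate, this tends to zero as $k\to\infty$ and then $\rho\to0$.
\end{proof}

\subsection{Identification of the limit}\label{sec:ident}

We first recall some deterministic Loewner theory; see \cite[Sections~3.1--3.2]{HL}. Let $\gamma$ be curves as in Lemma~\ref{lem:tight}, and let $s\in[0,\infty)^n$. Define $g_s$, $T(s)$ and $\Theta(s)$ as above for the curves $\gamma_j[0,s_j]$. Let $g^j_{s_j}$ be the map for the $j$th curve alone, and let $\zeta_j$ be the image of its tip under this map. Then
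\[
\frac{\partial T}{\partial s_j}=a_j(s):=\big|\big(g_s\circ(g^j_{s_j})^{-1}\big)'(\zeta_j)\big|^2>0 ,
\]
and the common parametrisation is $t\mapsto\gamma_j(s_j(t))$, where
\begin{equation}\label{eq:ode}
\dot s_j=1/a_j(s),\qquad s(0)=0 .
\end{equation}
The functions $T$, $\ee^{\ii\Theta}$, $S$ and $a_j$ are jointly continuous in $s$ and the curves, by Carath\'eodory's theorem \cite[Chapter~2]{Pom} and Schwarz reflection. Also, $a_j$ is nonincreasing in $s_i$ for $i\ne j$. Indeed, a normalised map $g$ removing a further slit satisfies $|g(z)|\ge|z|$, so $|g'|\le1$ on the circle away from that slit.

\begin{lemma}\label{lem:param}
Equation \eqref{eq:ode} has a unique solution $s$. Suppose that $\gamma^k\to\gamma$ locally uniformly. Let $\psi_j^k\colon[0,\infty)\to[0,n]$ satisfy $\sum_j\psi_j^k=n$ and $\int_0^t\psi_j^k\to t$ for all $t$. Then any solutions of $\dot s^k_j=\psi_j^k/a_j^k(s^k)$ with $s^k(0)=0$ converge to $s$ locally uniformly.
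\end{lemma}

\begin{proof}
We have $s_j^k(t)\le T^k(s^k(t))=nt$. So the $s^k$ are locally uniformly Lipschitz, and every limit solves \eqref{eq:ode}. The same bound and Peano's theorem give existence.

Uniqueness follows from the usual comparison argument. Let $s$ and $\tilde s$ be solutions, and put $\hat s(t)=\tilde s(\rho+(1+\rho)t)$ with $\rho>0$. Initially $\hat s>s$ in every coordinate. At a first time when $\hat s_j=s_j$ for some $j$, monotonicity gives
\[
\frac{\ud}{\ud t}(\hat s_j-s_j)=\frac{1+\rho}{a_j(\hat s)}-\frac1{a_j(s)}>0,
\]
which is impossible. Letting $\rho\to0$ gives $\tilde s\ge s$, and symmetry gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tight} and Skorokhod's theorem, we may assume that $\gamma^k\to\gamma$ almost surely along a subsequence. By Lemma~\ref{lem:param} with $\psi^k_j=1$, the curves also converge in the common parametrisation. Their starting points have the COE law by Section~\ref{sec:slit}. Let $\Theta(t)$ be the driving function of $\gamma$ in the common parametrisation. It remains to show that $\Theta$ solves \eqref{eq:dyson}.

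\emph{Step 1: growing the curves in turn.}
Fix an integer $m\ge1$. Call the index $j$ active at time $t$ if $\lfloor mt\rfloor\equiv j$ modulo $n$. Let $\psi_j^m(t)$ equal $n$ if $j$ is active, and $0$ otherwise. At each time grow only the active curve, so that the total capacity at time $t$ is $nt$. This amounts to solving $\dot s_j=\psi_j^m/a_j(s)$. For the curves $\gamma$, let $\Theta^m(t)$ be the resulting driving function, $S^m(t)$ the sum of its increments, and $(\mathcal F_t)$ the filtration generated by the growing curves.

Apply the same rule to $\gamma^k$. Running it until time $t$ and completing the current edges, with at least one edge on each branch, is an exploration. Its outcome $\omega^k(t)$ consists of slits for $\eps=\ee^{-nt}/5$, and $\omega^k(t')$ determines $\omega^k(t)$ when $t<t'$. By \ref{F1} and continuity, the quantities $T$ and $S$ of $\omega^k(t)$ converge to $nt$ and $S^m(t)$.

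The conditional expectations in Lemma~\ref{lem:mart} form a martingale in $t$. Test their increments against bounded continuous functions of the past, and let $k\to\infty$. We find that
\[
M_t=\exp\big(\ii\beta S^m(t)+\beta^2nt\big)
\]
is a continuous $(\mathcal F_t)$-martingale. Since $M$ does not vanish, $S^m$ is a semimartingale. By It\^o's formula,
\[
\frac{\ud M}M=\ii\beta\,\ud S^m+\beta^2\Big(n\,\ud t-\frac12\,\ud\langle S^m\rangle\Big).
\]
Taking real and imaginary parts, we see that $S^m$ is a local martingale with $\langle S^m\rangle_t=2nt$.

\emph{Step 2: the individual driving functions.}
Define $B^m$ by
\begin{equation}\label{eq:Bm}
\sqrt2\,B_i^m(t)=\Theta_i^m(t)-\Theta_i(0)-\sum_{l\ne i}\int_0^t(\psi_i^m+\psi_l^m)\cot\Big(\frac{\Theta_i^m-\Theta_l^m}2\Big)\ud u .
\end{equation}
While $j$ is active, Loewner's equation gives $\ud\Theta_i^m=n\cot((\Theta^m_i-\Theta^m_j)/2)\,\ud t$ for $i\ne j$. So $B_i^m$ is constant while $i$ is inactive. By antisymmetry, the integrals in \eqref{eq:Bm} cancel when summed over $i$, and so $\sqrt2\sum_iB_i^m=S^m$. Therefore
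\[
B_i^m(t)=\frac1{\sqrt2}\int_0^t\mathbf 1\{i\text{ active}\}\,\ud S^m,\qquad
\langle B_i^m,B_l^m\rangle_t=\mathbf 1\{i=l\}\int_0^t\psi_i^m\,\ud u .
\]
These brackets are deterministic. By L\'evy's theorem, $B^m$ is a Gaussian process independent of $\Theta(0)$. As $m\to\infty$, it converges in law to a standard $n$-dimensional Brownian motion.

\emph{Step 3: the limit $m\to\infty$.}
Apply Lemma~\ref{lem:param} to the fixed curves $\gamma$ and the weights $\psi^m$. It gives $\Theta^m\to\Theta$ locally uniformly, almost surely. The curves are disjoint, so the points $\ee^{\ii\Theta_j}$ never collide. Since $\psi_i^m\to1$ weakly, the right side of \eqref{eq:Bm} converges almost surely to
\[
\sqrt2\,B_i(t):=\Theta_i(t)-\Theta_i(0)-2\sum_{l\ne i}\int_0^t\cot\Big(\frac{\Theta_i-\Theta_l}2\Big)\ud u .
\]
By Step~2, $B$ is a standard Brownian motion independent of $\Theta(0)$. This is \eqref{eq:dyson}. Its drift is locally Lipschitz away from collisions, so $\Theta(0)$ and $B$ determine $\Theta$, which in turn determines the curves. Every subsequential limit therefore has the law of $\eta$.
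\end{proof}

\end{document}
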